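\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{de}{Definition}
\newtheorem{tw}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newcommand{\Nat}{\mathscr{N}}
\newcommand{\Rea}{\mathscr{S}}
\newcommand{\Zaf}{\mathscr{C}}
\newcommand{\Gel}{\mathfrak{M}}
\newcommand{\D}{\overline{\mathbb{D}}}
\title{Spectrally reasonable measures on all locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine, for every locally compact abelian group, the spectrally reasonable measures, that is, the measures whose addition preserves the naturality of the spectrum. On an infinite compact group they form the unitization of Zafran's ideal, and on a group which is neither compact nor discrete they are the multiples of $\delta_0$. We also show that every measure is a sum of two measures with natural spectra, which removes the third summand from the theorem of Hatori and Sato. Both results are extended to the Fourier-Stieltjes algebras of all non-discrete locally compact groups and of a wide class of discrete groups.
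\end{abstract}

\section{Introduction}
Let $G$ be a locally compact abelian group with dual group $\Gamma$ and let $M(G)$ be its measure algebra. We write $M_d(G)$ for the subalgebra of discrete measures and $M_0(G)$ for the ideal of measures whose Fourier-Stieltjes transforms vanish at infinity. The spectrum of $\mu$ is denoted by $\sigma(\mu)$, its spectral radius by $r(\mu)$, and $\D$ is the closed unit disc. The set $\sigma(\mu)$ always contains $\overline{\widehat\mu(\Gamma)}$, and on every non-discrete $G$ there are measures for which it is larger. This is the Wiener-Pitt phenomenon (see \cite[Sections 5.3 and 6.4]{r}). The first of the following notions comes from Zafran \cite{z}, the second from Ohrysko and Wojciechowski \cite{ow1}.

\begin{de}\label{def}
A measure $\mu\in M(G)$ has a \textbf{natural spectrum} if $\sigma(\mu)=\overline{\widehat\mu(\Gamma)}$; these measures form the set $\Nat$. A measure $\mu$ is \textbf{spectrally reasonable} if $\mu+\Nat\subset\Nat$; these measures form the set $\Rea$. For infinite compact $G$, \textbf{Zafran's ideal} is $\Zaf=\Nat\cap M_0(G)$.
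\end{de}

The next theorem (see \cite{h} and \cite{hs}) shows that $\Rea\neq\Nat$ unless $G$ is discrete.

\begin{tw}[Hatori, Sato]\label{hs}
If $G$ is not compact, then $M(G)=\Nat+L^1(G)$. If $G$ is compact, then $M(G)=\Nat+\Nat+M_d(G)$.
\end{tw}

For the circle group it was proved in \cite{ow1} that $\Rea$ is a closed algebra containing $\Zaf$ and that its only discrete members are the multiples of $\delta_0$. In the final remarks of that paper it was suggested that $\Rea$ is the unitization of $\Zaf$ and that it is trivial for non-compact groups, while compact torsion groups were singled out as a difficulty. In the sequel \cite{ow2} the same authors found $\Rea\cap M_0(G)$ and the idempotents of $\Rea$ for all $G$, and they described the whole of $\Rea$ for a class of groups which includes the circle and the real line.

We remove all restrictions on the group. Theorem \ref{main} states that
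\begin{equation}\label{answer}
\Rea=\begin{cases}
M(G)&\text{if $G$ is discrete},\\
\Zaf\oplus\mathbb{C}\delta_0&\text{if $G$ is compact and infinite},\\
\mathbb{C}\delta_0&\text{otherwise}.
\end{cases}
\end{equation}
In Theorem \ref{two} we prove that $M(G)=\Nat+\Nat$ for every $G$.

The same questions make sense for non-commutative groups, as observed by Ohrysko and Wasilewski \cite{owa}. For a locally compact group $\Gamma$ let $B(\Gamma)$ be the Fourier-Stieltjes algebra \cite{e}. It consists of the coefficients $u=\langle\pi(\cdot)\xi,\eta\rangle$ of continuous unitary representations, with pointwise operations and the norm $\|u\|=\inf\|\xi\|\|\eta\|$. For abelian $\Gamma$ the Fourier-Stieltjes transform identifies $M(G)$ with $B(\Gamma)$. Definition \ref{def} carries over: $u\in\Nat$ means $\sigma(u)=\overline{u(\Gamma)}$, and $\Zaf=\Nat\cap c_0(\Gamma)$ for infinite discrete $\Gamma$. We call $\Gamma$ a \textbf{Wiener-Pitt group} if $\Nat\ne B(\Gamma)$. For the other groups $\Rea=B(\Gamma)$ trivially.

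We show that $\Rea=\mathbb{C}1$ for every non-discrete Wiener-Pitt group (Theorem \ref{nondisc}). We also show that $\Rea=\Zaf\oplus\mathbb{C}1$ for a class of infinite discrete groups containing the torsion-free, the linear and the locally finite ones (Theorem \ref{disc}). To avoid repetitions we work in $B(\Gamma)$ from the beginning.

\section{Basic facts on reasonability}
This section collects material which is essentially known from \cite{z}, \cite{ow1} and \cite{owa}. The proofs are short, so we include them.

The Gelfand space of $B(\Gamma)$ is denoted by $\Gel$; it contains $\Gamma$ as the set of evaluations. The Fourier algebra $A(\Gamma)$, which corresponds to $L^1(G)$, is a closed ideal of $B(\Gamma)$ and a regular algebra with Gelfand space $\Gamma$. Hence every $\varphi\in\Gel\setminus\Gamma$ vanishes on $A(\Gamma)$, and $A(\Gamma)\subset\Nat$. If $H$ is a subgroup of a discrete group $\Gamma$, then extension by zero is an isometric isomorphism of $B(H)$ onto the ideal $1_HB(\Gamma)$. It preserves the spectral radius and adds at most the point $0$ to the spectrum. For these facts see \cite{e} and \cite{owa}.

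\begin{prop}\label{alg}
The set $\Rea$ is a closed unital subalgebra of $B(\Gamma)$, invariant under complex conjugation and under left and right translations. Moreover, $\Rea\subset\Nat$ and $\Rea\cdot\Nat\subset\Nat$.
\end{prop}
\begin{proof}
The set $\Nat$ is closed, and it is invariant under the maps $u\mapsto au+b$, conjugation, translations and taking inverses of invertible elements. So $\Rea$ is a closed linear space with the stated invariance, and $1\in\Rea\subset\Nat$.

A function $f$ is in $\Nat$ exactly when $f-\lambda$ is invertible for all $\lambda$ with $\inf|f-\lambda|>0$. In particular, a product of an invertible element and a member of $\Nat$ is invertible as soon as it is bounded away from zero. For $u,u'\in\Rea$ and $f\in\Nat$ we apply this in turn to
\begin{gather*}
uf-\lambda=f(u-\lambda f^{-1}),\qquad u^{-1}+f-\lambda=u^{-1}\bigl(1+u(f-\lambda)\bigr),\\
uu'+f-\lambda=u\bigl(u'+u^{-1}(f-\lambda)\bigr).
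\end{gather*}
The first identity gives $uf\in\Nat$ for invertible $f$, and then for all $f\in\Nat$, since $uf=u(f+c)-cu$. The second one now gives $u^{-1}\in\Rea$ for invertible $u$. The third gives $uu'\in\Rea$ for invertible $u$, and by linearity for all $u\in\Rea$.
\end{proof}

A \textbf{cluster value} of a function $u$ on a discrete group is a limit of $u(x_n)$ along a sequence of distinct points $x_n$.

\begin{lem}\label{cluster}
Let $\Gamma$ be infinite and discrete. Then $u\in\Nat$ if and only if $\varphi(u)$ is a cluster value of $u$ for every $\varphi\in\Gel\setminus\Gamma$. Consequently, every $\varphi\in\Gel\setminus\Gamma$ vanishes on $\Zaf$, and $\Zaf\oplus\mathbb{C}1\subset\Rea$.
\end{lem}
\begin{proof}
The condition is clearly sufficient. Let $u\in\Nat$ and $\varphi\in\Gel\setminus\Gamma$; we may assume $\varphi(u)=0$. If $0$ is not a cluster value, then $E=\{u=0\}$ is finite and $u$ is bounded away from zero off $E$. Thus $0$ is isolated in $\sigma(u)$. The corresponding Riesz idempotent is the function $1_E$, and $\varphi(1_E)=1$. This is impossible, because $1_E\in A(\Gamma)$.

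For $u\in\Zaf$ the only cluster value is $0$. So adding $u$ to a function changes neither its cluster values nor its values on $\Gel\setminus\Gamma$.
\end{proof}

\begin{lem}\label{wp}
If $\Gamma$ is a Wiener-Pitt group, then there are $\rho\in B(\Gamma)$ and $\varphi_0\in\Gel\setminus\Gamma$ such that
\begin{equation}\label{rho}
\varphi_0(\rho)=r(\rho)=1,\qquad\|\rho\|_\infty\le\tfrac12 .
\end{equation}
\end{lem}
\begin{proof}
There is a non-invertible $u$ with $\inf|u|>0$ and $\|u\|_\infty\le1$. For large $n$ the function $v=(1-|u|^2)^n$ satisfies $\|v\|_\infty\le\frac12$, while $1\in\sigma(v)$. Choose $\varphi_0$ with $|\varphi_0(v)|=r(v)$ and put $\rho=v/\varphi_0(v)$.
\end{proof}

For each Wiener-Pitt group we fix such a pair $\rho,\varphi_0$. Extending $\rho$ by zero, we see that a discrete group with an infinite abelian subgroup is a Wiener-Pitt group.

\section{Nothing else is reasonable}
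In this section we prove (\ref{answer}). As in \cite{h} and \cite{hs}, we hide the spectrum of $\rho$ under a disc filled by the values of another function $\tau$. In \cite[Section 3]{ow2} this was done with an element of the form $h\tau+(1-h)\rho$, where $h$ is an idempotent. We add two observations. Since the disc is convex, any $h$ with spectrum in $[0,1]$ will do. Moreover, the disc can be filled along a subsequence of any given sequence of distinct characters.

\begin{de}
A sequence $(x_n)$ in $\Gamma$ is \textbf{filling} if there is $\tau\in B(\Gamma)$ with $r(\tau)\le1$ such that the numbers $\tau(x_n)$ are dense in $\D$.
\end{de}

Every point of $\D$ is then the limit of a subsequence of $(\tau(x_n))$. Left and right translates of a filling sequence are filling.

We use the theorem on the existence of $I_0$ sets (see \cite{gh1}, \cite{gh2}): \emph{every infinite subset of a discrete abelian group contains an infinite set $E$ such that each bounded function on $E$ is the restriction of the transform of a discrete measure.}

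\begin{lem}\label{fill}
Let $H$ be an abelian subgroup of a discrete group $\Gamma$. Every sequence of distinct elements of $H$ has a filling subsequence.
\end{lem}
\begin{proof}
There are a subsequence $(x_n)$ and discrete measures $\alpha,\beta$ on $\widehat H$ such that the pairs $(\widehat\alpha(x_n),\widehat\beta(x_n))$ form a dense subset of $[0,2\pi]^2$. Passing to hermitian parts does not change these pairs. A hermitian discrete measure has real spectrum, since $\varphi(\delta_{-t})=\overline{\varphi(\delta_t)}$ for every multiplicative functional $\varphi$. So we may take $\tau=\cos(\widehat\alpha)\exp(i\widehat\beta)$ on $H$ and $\tau=0$ elsewhere.
\end{proof}

\begin{prop}\label{key}
Let $\Gamma$ be a discrete group with an infinite abelian subgroup $H$. For all $u\in\Rea$ and $s,t\in\Gamma$ we have
\begin{equation*}
u(sxt)\rightarrow\varphi_0(u)\quad\text{as $x\to\infty$ in $H$}.
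\end{equation*}
\end{prop}
\begin{proof}
By Proposition \ref{alg} we may assume that $u$ is real-valued, and then $\sigma(u)\subset\mathbb{R}$. If the assertion fails, Lemma \ref{fill} gives a filling sequence $(x_n)$ in $sHt$ such that $u(x_n)\to a\ne\varphi_0(u)$. After an affine change of $u$ we have $\varphi_0(u)=0$ and $a=\pi/2$. The function $h=\sin^2u$ belongs to $\Rea$ and satisfies
\begin{equation*}
\sigma(h)\subset[0,1],\qquad\varphi_0(h)=0,\qquad h(x_n)\to1 .
\end{equation*}
Let $\tau$ correspond to $(x_n)$ and put
\begin{equation*}
f=h\tau+(1-h)\rho .
\end{equation*}
For each $\varphi\in\Gel$ the number $\varphi(f)$ is a convex combination of $\varphi(\tau)$ and $\varphi(\rho)$, so $\sigma(f)\subset\D$. Since $f(x_n)-\tau(x_n)\to0$, we also have $\D\subset\overline{f(\Gamma)}$. Thus $f\in\Nat$, and $(1-h)f\in\Nat$ by Proposition \ref{alg}. But $\varphi_0((1-h)f)=1$, whereas on $\Gamma$
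\begin{equation*}
|(1-h)f|\le h(1-h)+|\rho|\le\tfrac14+\tfrac12<1 .
\end{equation*}
This is a contradiction.
\end{proof}

For non-discrete $\Gamma$ we need a local form of Hatori's theorem. It is obtained by his method.

\begin{lem}\label{local}
Let $\Gamma$ be non-discrete, let $U\subset\Gamma$ be open and non-empty, and let $u\in B(\Gamma)$. There is $f\in\Nat$ such that $f-u\in A(\Gamma)$ and $f=u$ off $U$.
\end{lem}
\begin{proof}
First, $\Gamma$ has a closed non-discrete abelian subgroup $H$. For abelian $\Gamma$ there is nothing to prove. In general, if the identity component is non-trivial, it contains a non-trivial one-parameter subgroup \cite{mz}, and we take its closure. Otherwise $\Gamma$ has an infinite compact open subgroup. Every infinite compact group has an infinite abelian subgroup \cite{ze}, and again we take the closure.

Every non-discrete locally compact abelian group $H$ contains a Helson set homeomorphic to the Cantor set, that is, a Cantor set $K$ with $A(H)|_K=C(K)$ \cite[Sections 5.2 and 5.6]{r}. By Herz's restriction theorem \cite{he} we have $A(\Gamma)|_H=A(H)$. Translating a small closed and open piece of $K$, we obtain a Cantor set $K'\subset U$ with $A(\Gamma)|_{K'}=C(K')$. The disc is a continuous image of $K'$, so $g(K')=r(u)\D$ for some $g\in A(\Gamma)$.

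Take $\chi\in A(\Gamma)$ equal to $1$ on $K'$ and to $0$ off $U$, and put $f=\chi g+(1-\chi)u$. Then $f-u\in A(\Gamma)$, and for $\varphi\in\Gel\setminus\Gamma$ we get $\varphi(f)=\varphi(u)\in r(u)\D=f(K')$. Hence $f\in\Nat$.
\end{proof}

\begin{tw}\label{nondisc}
If $\Gamma$ is a non-discrete Wiener-Pitt group, then $\Rea=\mathbb{C}1$.
\end{tw}
\begin{proof}
Otherwise there is a non-zero $u\in\Rea$ with $\varphi_0(u)=0$ and $\|u\|_\infty\le1$. Choose $\varepsilon>0$ so that $U=\{|u|>\varepsilon\}$ is non-empty, and let $f$ be given by Lemma \ref{local} applied to $U$ and $\rho$. By Proposition \ref{alg} the functions $f_n=(1-|u|^2)^nf$ belong to $\Nat$. Also $\varphi_0(f_n)=\varphi_0(\rho)=1$. However, $|f_n|\le\frac12$ off $U$ and $|f_n|\le(1-\varepsilon^2)^n\|f\|_\infty$ on $U$. For large $n$ this is a contradiction.
\end{proof}

The description of reasonable measures follows.

\begin{tw}\label{main}
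Let $G$ be a locally compact abelian group.
\begin{enumerate}
\item If $G$ is discrete, then $\Rea=M(G)$.
\item If $G$ is compact and infinite, then $\Rea=\Zaf\oplus\mathbb{C}\delta_0$.
\item If $G$ is neither discrete nor compact, then $\Rea=\mathbb{C}\delta_0$.
\end{enumerate}
\end{tw}
\begin{proof}
For discrete $G$ we have $M(G)=L^1(G)=\Nat$. In the other two cases $\Gamma$ is a Wiener-Pitt group, and the third assertion is contained in Theorem \ref{nondisc}. Let $G$ be compact and infinite, and let $\mu\in\Rea$. Proposition \ref{key} with $H=\Gamma$ gives $\mu-\varphi_0(\mu)\delta_0\in M_0(G)\cap\Nat=\Zaf$. The opposite inclusion is in Lemma \ref{cluster}.
\end{proof}

In \cite{ow1} a measure $\mu$ is called highly reasonable if, for each $\nu\in\Nat$, the joint spectrum $\{(\varphi(\mu),\varphi(\nu)):\varphi\in\Gel\}$ is the closure of $\{(\widehat\mu(\gamma),\widehat\nu(\gamma)):\gamma\in\Gamma\}$. It was asked there whether this is stronger than being reasonable.

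\begin{cor}
On every locally compact abelian group all spectrally reasonable measures are highly reasonable.
\end{cor}
\begin{proof}
This is obvious in cases 1 and 3 of Theorem \ref{main}. In case 2 let $\mu\in\Zaf+c\delta_0$, $\nu\in\Nat$ and $\varphi\in\Gel\setminus\Gamma$. By Lemma \ref{cluster} there are distinct $\gamma_n$ with $\widehat\nu(\gamma_n)\to\varphi(\nu)$, and then $\widehat\mu(\gamma_n)\to c=\varphi(\mu)$.
\end{proof}

\section{Two natural summands are enough}
In this section we find, for a given $\mu$, a measure $\nu$ such that both $\nu$ and $\mu+\nu$ have natural spectra. We need a sequence of characters near which $\mu$ is almost constant, on the Gelfand space as well as on $\Gamma$. It will be supplied by a Riesz product built from Fej\'er kernels.

\begin{lem}\label{peak}
Let $G$ be an infinite compact abelian group and let $\mu\in M(G)$. There are $c\in\mathbb{C}$ and distinct $\theta_n\in\Gamma$ such that $\widehat\mu(\theta_n)\to c$ and the following holds. For every sufficiently large $R$ there is $w\in M(G)$ with $\widehat w(\theta_n)\to R$ and
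\begin{equation}\label{peakineq}
|\varphi(w)|+|\varphi(\mu)-c|\le R\quad\text{for all }\varphi\in\Gel\setminus\Gamma .
\end{equation}
\end{lem}
\begin{proof}
The group $\Gamma$ has a subgroup $\Lambda$ of one of the four types
\begin{equation*}
\mathbb{Z},\qquad\mathbb{Z}(p^\infty),\qquad\bigoplus_{n=1}^\infty\mathbb{Z}(p_n),\qquad\bigoplus_{n=1}^\infty\mathbb{Z}(p),
\end{equation*}
where $p$ is a prime and the $p_n$ are distinct primes. Indeed, an infinite torsion group contains one of the last two if its socle is infinite, and the second one otherwise. Put $d_n=n+1$ in the first three cases and $d_n=p$ in the last. For $0<|j|<d_n$ the subgroup $\{\theta^j:\theta\in\Lambda\}$ has finite index in $\Lambda$, so the map $t\mapsto jt$ of $\widehat\Lambda$ has finite kernel.

Lifting the atoms of the image of $\mu$ in $\widehat\Lambda=G/\Lambda^\perp$, we write $\mu=\mu_1+\mu_2$, where $\mu_1=\sum_ka_k\delta_{t_k}$ with $\sum_k|a_k|<\infty$, and the image $\mu_2'$ of $\mu_2$ in $\widehat\Lambda$ is continuous. Put $c=\sum_ka_k$.

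Fix an invariant mean on $\Lambda$. For $\omega\in\Lambda$ and $0<|j|<d_n$, the function $\theta\mapsto\widehat{\mu_2}(\omega\theta^j)$ on $\Lambda$ is the transform of the image of $\overline\omega\mu_2'$ under $t\mapsto jt$. This image is continuous, so by Wiener's lemma $|\widehat{\mu_2}(\omega\theta^j)|^2$ has mean zero. The same argument for Haar measure shows that the set $\{\theta:\omega\theta^j=1\}$ has mean zero.

We define inductively characters $\theta_n\in\Lambda$ and non-negative trigonometric polynomials
\begin{equation*}
P_0=1,\qquad P_n=P_{n-1}Q_n,\qquad Q_n=\sum_{|j|<d_n}\Bigl(1-\frac{|j|}{d_n}\Bigr)\theta_n^j .
\end{equation*}
With $\Omega_n$ denoting the support of $\widehat{P_n}$, we require that
\begin{enumerate}
\item[(a)] $\omega\theta_n^j\notin\Omega_{n-1}$ for $\omega\in\Omega_{n-1}$ and $0<|j|<d_n$;
\item[(b)] the sum of $|\widehat{\mu_2}(\omega\theta_n^j)|^2$ over these $\omega$ and $j$ is less than $2^{-n}$;
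\item[(c)] $|1-\theta_n(t_k)|<1/n$ for $k\le n$.
\end{enumerate}
Such a choice is possible. Conditions (a) and (b) fail only on a set of mean zero, while the set given by (c) has positive mean, because finitely many of its translates cover $\Lambda$.

By (a) we have $\widehat{P_n}=\widehat{P_{n-1}}$ on $\Omega_{n-1}$. So the $P_n$ are probability densities, and they converge weak$^*$ to a probability measure $P$ whose transform is supported by $\bigcup_n\Omega_n$. All Fourier coefficients involved are non-negative. Hence $\theta_n\in\Omega_n\setminus\Omega_{n-1}$ and $\widehat P(\theta_n)\ge\widehat{Q_n}(\theta_n)$. The last number is at least $n/(n+1)$ in the first three cases, and it equals $1$ in the fourth, where $\theta_n^p=1$. Thus $\widehat P(\theta_n)\to1$. By (b) we have $\widehat P\widehat{\mu_2}\in\ell^2(\Gamma)$, so $P*\mu_2\in L^1(G)$. Conditions (b) and (c) also give $\widehat\mu(\theta_n)\to c$.

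On the unit circle $|1-z|=\sum_{j\in\mathbb{Z}}b_jz^j$ with $b_j=O(j^{-2})$. Consider the discrete measure $g=\sum_k|a_k|\sum_jb_j\delta_{jt_k}$. For every $\varphi\in\Gel$,
\begin{equation*}
\varphi(g)=\sum_k|a_k|\,|1-\varphi(\delta_{t_k})|\ge|\varphi(\mu_1)-c| ,
\end{equation*}
and $\widehat g(\theta_n)\to0$ by (c). For $R\ge\|g\|+\|\mu-c\delta_0\|$ put $w=P*(R\delta_0-g)$. Then $\widehat w(\theta_n)\to R$. Let $\varphi\in\Gel\setminus\Gamma$, so that $\varphi(P)\varphi(\mu_2)=0$. If $\varphi(P)=0$, then (\ref{peakineq}) holds by the choice of $R$. If $\varphi(\mu_2)=0$, then $|\varphi(\mu)-c|\le\varphi(g)$ and $|\varphi(w)|\le R-\varphi(g)$, which gives (\ref{peakineq}) again.
\end{proof}

For discrete groups the next result was obtained with three summands in \cite{owa}.

\begin{tw}\label{two}
If a locally compact group $\Gamma$ is non-discrete or has an infinite abelian subgroup, then $B(\Gamma)=\Nat+\Nat$. In particular,
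\begin{equation*}
M(G)=\Nat+\Nat
\end{equation*}
for every locally compact abelian group $G$.
\end{tw}
\begin{proof}
For non-discrete $\Gamma$ we use Lemma \ref{local} and the inclusion $A(\Gamma)\subset\Nat$. The assertion on $M(G)$ is trivial for finite $G$. So let $\Gamma$ be discrete with an infinite abelian subgroup $H$, and let $u\in B(\Gamma)$.

Apply Lemma \ref{peak} to $u|_H$, taking $R\ge\|u-c\|$, and extend the resulting $w\in B(H)$ by zero. Then
\begin{equation*}
|\varphi(w)|+|\varphi(u)-c|\le R\quad\text{for all }\varphi\in\Gel\setminus\Gamma .
\end{equation*}
Indeed, if $\varphi(1_H)=0$, then $\varphi(w)=0$. Otherwise $\varphi(u)=\varphi(1_Hu)$, and $\varphi$ restricts to a multiplicative functional on $B(H)$ which is not an evaluation.

By Lemma \ref{fill} we may assume that $(\theta_n)$ is filling. Let $\tau$ be the corresponding function and put $v=w\tau$. For $\varphi\in\Gel\setminus\Gamma$ we have
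\begin{equation*}
\varphi(v)\in R\D,\qquad\varphi(u+v)\in c+R\D .
\end{equation*}
Since $v(\theta_n)-R\tau(\theta_n)\to0$ and $u(\theta_n)\to c$, these discs lie in the closures of the ranges of $v$ and $u+v$ respectively. So both functions are in $\Nat$, and $u=(u+v)+(-v)$.
\end{proof}

\section{Non-commutative discrete groups}
Proposition \ref{key} controls a reasonable function only along translates of abelian subgroups. In this section we pass from them to the whole group. We need measures with real but non-natural spectrum. Their existence is a theorem of Parreau \cite{p}, and they were used against reasonability in \cite{ow1} and \cite{ow2}. Since we need them on all infinite compact abelian groups, torsion groups included, we give a construction.

\begin{prop}\label{parreau}
On every infinite compact abelian group $G$ there is a measure $\nu$ with $1\in\sigma(\nu)\subset[0,1]$ and $\|\widehat\nu\|_\infty\le\frac14$.
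\end{prop}
\begin{proof}
We use standard facts on Riesz products \cite[Chapter 7]{gm}. Take an infinite dissociate sequence $(\theta_k)$ in $\Gamma$. This means that the words $\prod\theta_k^{\epsilon_k}$ are all distinct, where $\epsilon_k\in\{0,\pm1\}$, almost all $\epsilon_k$ vanish, and $\epsilon_k\ne-1$ if $\theta_k^2=1$. Put $c_k=\theta_k$ if $\theta_k^2=1$ and $c_k=\theta_k+\overline{\theta_k}$ otherwise. Let $N_n=n2^{n2^n}$ and divide the indices into consecutive blocks $B_n$ with $|B_n|=n4^{N_n+1}$. For a sequence $j=(j_n)$ of positive integers let
\begin{equation*}
R_j=\prod_{n=1}^\infty\prod_{k\in B_n}(1+2^{-j_n}c_k).
\end{equation*}
These are probability measures depending weak$^*$ continuously on $j$, and $R_j*R_{j'}=R_{j+j'}$. Choose $s$ uniformly from $(0,1]$ and then, independently for each $n$, choose $j_n$ uniformly from $\{1,\dots,2^{n\lceil2^ns\rceil}\}$. Let $\mu$ be the expectation of $R_j$.

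We first show that $\sigma(\mu)$ is real. Fix $\varphi\in\Gel$ and $q\ge1$, and let $J_l=((l-1)2^{-q},l2^{-q}]$. Given that $s\in J_l$, the sequences $(j_n)_{n\le q}$ and $(j_n)_{n>q}$ are independent, because $\lceil2^ns\rceil$ is constant on $J_l$ for $n\le q$. Therefore
\begin{equation*}
\mu=2^{-q}\sum_{l=1}^{2^q}\alpha_l\beta_l ,
\end{equation*}
where the polynomial $\alpha_l$ and the probability measure $\beta_l$ are the conditional expectations of the products over $n\le q$ and over $n>q$. The coefficients of $\alpha_l$ lie in $[0,1]$ and are supported by the set $\Omega$ of words coming from the first $q$ blocks.

Let $s\in J_l$ and $s'\in J_{l'}$ with $l<l'$, and let $j,j'$ be drawn independently with these parameters. For $n>q$ we have $\lceil2^ns\rceil<\lceil2^ns'\rceil$, so the laws of $j_n+j_n'$ and $j_n'$ differ in norm by at most $2^{1-n}$. The distance between two product probability measures is at most the sum of the distances between their factors. Averaging over $s$ and $s'$ we obtain
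\begin{equation}\label{absorb}
\|\beta_l*\beta_{l'}-\beta_{l'}\|\le2^{1-q}\qquad(l<l').
\end{equation}
For distinct $\gamma,\gamma'\in\Omega$ and any $l,l'$, the transforms of $\gamma\beta_l$ and $\gamma'\beta_{l'}$ have disjoint supports. Hence there is $\gamma_0\in\Omega$ such that $\varphi(\gamma\beta_l)=0$ for all $l$ and all $\gamma\in\Omega\setminus\{\gamma_0\}$. With $z_l=\varphi(\gamma_0\beta_l)\in\D$ we get
\begin{equation*}
\varphi(\mu)=2^{-q}\sum_l\widehat{\alpha_l}(\gamma_0)z_l .
\end{equation*}
The functional $\beta\mapsto\varphi(\gamma_0\beta)$ is multiplicative, so (\ref{absorb}) gives $|z_l-1||z_{l'}|\le2^{1-q}$ for $l<l'$. Thus $|\operatorname{Im}z_l|>2^{(1-q)/2}$ for at most one $l$, and $|\operatorname{Im}\varphi(\mu)|\le2^{(1-q)/2}+2^{-q}$. As $q$ is arbitrary, $\sigma(\mu)\subset[-1,1]$.

Next we compare the powers of $\mu$ with the Haar measure $m$. Put $f_n=|B_n|^{-1}\sum_{k\in B_n}\theta_k$ and $E_n=\{|f_n|\ge2^{-N_n-1}\}$. The characters $\theta_k$, $k\in B_n$, are uncorrelated both under $m$ and under $R_j$, with means $0$ and $2^{-j_n}$ respectively. By Chebyshev's inequality $m(E_n)\le1/n$, and $R_j(E_n)\ge1-1/n$ whenever $j_n\le N_n$. The measure $\mu^{*d}$ is an average of measures $R_j$ with $j_n\le N_n$ for all $n\ge d$. Letting $n\to\infty$ we find
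\begin{equation*}
\|(\mu-m)^{*d}\|=\|\mu^{*d}-m\|\ge1\qquad(d\ge1).
\end{equation*}
So $\mu-m=\mu*(\delta_0-m)$ has spectrum in $[-1,1]$ and spectral radius $1$, while its transform takes values in $[0,\frac12]$. We take $\nu=(\mu-m)^{*2}$.
\end{proof}

Until the end of the section $\Gamma$ is a discrete group with an infinite abelian subgroup $H$, and
\begin{equation*}
I=\{u\in\Rea:\varphi_0(u)=0\}.
\end{equation*}
By Proposition \ref{key}, $I$ consists of the members of $\Rea$ which tend to zero along $H$, and it is invariant under left and right translations. By Proposition \ref{alg} it is a closed algebra, invariant under conjugation. Our aim is the inclusion $I\subset c_0(\Gamma)$.

\begin{lem}\label{interval}
There is no $w\in I$ with $[0,1]\subset\overline{w(\Gamma)}$.
\end{lem}
\begin{proof}
Suppose that $w$ is such a function. Proposition \ref{parreau} gives $f\in B(\Gamma)\setminus\Nat$, supported by $H$, with $\sigma(f)\subset[0,1]$. The idempotent $1_H$ is in $\Nat$, so $1_Hw\in\Nat\cap c_0(\Gamma)=\Zaf$. Let $\varphi\in\Gel\setminus\Gamma$. By Lemma \ref{cluster},
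\begin{equation*}
\varphi(f)\varphi(w)=\varphi(f)\varphi(1_Hw)=0 .
\end{equation*}
Hence $\varphi(f+w)$ lies in $[0,1]$ or equals $\varphi(w)$. In either case it is a cluster value of $w$. Non-zero cluster values of $w$ are approached off $H$, where $f+w=w$, so they belong to $\overline{(f+w)(\Gamma)}$. So does $0$, as a limit of points of $(0,1]$. Thus $f+w\in\Nat$. Since $w\in\Rea$, we get $f\in\Nat$, a contradiction.
\end{proof}

\begin{lem}\label{gap}
Let $v\in I$ be positive definite, with $v\ge0$ and $v(e)=1$. Then $1$ is an isolated point of $\sigma(v)$.
\end{lem}
\begin{proof}
Write $v=\langle\pi(\cdot)\xi,\xi\rangle$ with $\|\xi\|=1$. If the assertion fails, then, as $v\in\Nat$, there are $y_n\in\Gamma$ with $\pi(y_n)\xi\ne\xi$ and $\pi(y_n)\xi\to\xi$. Let $I_0\subset I$ be the linear span of the functions $x\mapsto v(a^{-1}x)^d$, where $a\in\Gamma$ and $d\ge1$. Then $F(xy_n)\to F(x)$ for all $F\in I_0$ and $x\in\Gamma$.

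Call a finite set $E\subset\Gamma$ separated if the vectors $\pi(a)\xi$, $a\in E$, are distinct. For such $E$ the real symmetric matrices $T_d=(v(a^{-1}b)^d)_{a,b\in E}$ tend to the identity as $d\to\infty$. The function
\begin{equation*}
F(x)=\sum_{a\in E}c_av(a^{-1}x)^d=\Bigl\langle\pi^{\otimes d}(x)\xi^{\otimes d},\sum_{a\in E}\overline{c_a}\,\pi^{\otimes d}(a)\xi^{\otimes d}\Bigr\rangle
\end{equation*}
satisfies $F|_E=T_dc$ and $\|F\|^2\le\langle T_dc,c\rangle$. Taking $d$ large, we see that every $\psi:E\to\mathbb{C}$ extends to some $F\in I_0$ with $\|F\|\le2\|\psi\|_{\ell^2(E)}$.

We construct separated sets $E_k$ with $2^k$ elements and functions $w_k\in I_0$ mapping $E_k$ onto $\{j2^{-k}:0\le j<2^k\}$. Start with $E_0=\{e\}$ and $w_0=0$. Given $E_k$ and $w_k$, take $y=y_n$ with $n$ so large that $E_{k+1}=E_k\cup E_ky$ is a separated set of $2^{k+1}$ elements and $|w_k(ay)-w_k(a)|\le2^{-k-1}$ for $a\in E_k$. Define
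\begin{equation*}
\psi(a)=0,\qquad\psi(ay)=w_k(a)+2^{-k-1}-w_k(ay)\qquad(a\in E_k).
\end{equation*}
Then $\|\psi\|_{\ell^2(E_{k+1})}\le2^{-k/2}$. Extend $\psi$ to $F$ as above and put $w_{k+1}=w_k+F$.

Since $\|w_{k+1}-w_k\|\le2^{1-k/2}$, the $w_k$ converge to some $w\in I$, and $w=w_k$ on $E_k$. The range of $w$ contains all dyadic rationals of $[0,1)$, contrary to Lemma \ref{interval}.
\end{proof}

The next lemma uses complex powers of a multiplicative functional. This is a classical device for measure algebras, carried over to $B(\Gamma)$ by Walter \cite{w}.

\begin{lem}\label{rigid}
If $I\not\subset c_0(\Gamma)$, then there is a positive definite $v\in I$ with $v(e)=1$ for which $1$ is a cluster value.
\end{lem}
\begin{proof}
The dual of $B(\Gamma)$ is the von Neumann algebra $W$ generated by the universal representation of $\Gamma$. Let $\Delta:W\to W\overline\otimes W$ be the normal $^*$-homomorphism with $\Delta x=x\otimes x$ for $x\in\Gamma$. Since $\langle\Delta z,u\otimes u'\rangle=\langle z,uu'\rangle$, the space $\Gel$ consists of the non-zero $z\in W$ with $\Delta z=z\otimes z$. The annihilators of the translation invariant spaces $A(\Gamma)$ and $I$ are weak$^*$ closed two-sided ideals of $W$. In particular $I^\perp=(1-p)W$ for a central projection $p$.

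Take a sequence of distinct points of $\Gamma$ along which some member of $I$ is bounded away from zero, and let $z\in\Gel$ be a cluster point of this sequence. Then $z\in A(\Gamma)^\perp$ and $pz\ne0$. The element $y=z^*z$ satisfies
\begin{equation*}
0\le y\le1,\qquad\Delta y=y\otimes y,\qquad y\in A(\Gamma)^\perp,\qquad py\ne0 .
\end{equation*}
So $y\in\Gel\setminus\Gamma$. For $\operatorname{Re}s>0$ we have $\Delta y^s=y^s\otimes y^s$, and thus $y^s\in\Gel$. If $u\in I$ is real-valued, the holomorphic function $s\mapsto\langle y^s,u\rangle$ takes values in $\sigma(u)\subset\mathbb{R}$, so it is constant. Real-valued functions span $I$, hence $y^2-y\in I^\perp$. Therefore $py$ is a non-zero projection.

Let $v$ be a normal state of $W$ with $\langle py,v\rangle=1$. It is a positive definite function with $v(e)=1$. It annihilates $(1-p)W$, so $v\in I$ and $\langle y,v\rangle=1$. By Lemma \ref{cluster}, $1$ is a cluster value of $v$.
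\end{proof}

\begin{tw}\label{disc}
Let $\Gamma$ be a discrete group with an infinite abelian subgroup. If all infinite subgroups of $\Gamma$ are Wiener-Pitt groups, then
\begin{equation*}
\Rea=\Zaf\oplus\mathbb{C}1 .
\end{equation*}
In particular, this holds for every infinite group in which each infinite subgroup has an infinite abelian subgroup.
\end{tw}
\begin{proof}
By Lemma \ref{cluster} it suffices to show that $I\subset c_0(\Gamma)$. Suppose not. Take $v$ from Lemma \ref{rigid} and replace it by $|v|^2$. By Lemma \ref{gap} the cluster value $1$ is isolated in $\sigma(v)\subset[0,1]$, so the subgroup $K=\{v=1\}$ is infinite. The function $1_K$ is the Riesz idempotent of $v$ at $1$, and $r(v-1_K)<1$. Hence $v^d=1_K+(v-1_K)^d\to1_K$ in norm. It follows that $1_K\in I$, and in particular $K\cap H$ is finite.

By hypothesis and Lemma \ref{wp} there is $\rho_K\in B(\Gamma)$, supported by $K$, with $r(\rho_K)=1$ and $\|\rho_K\|_\infty\le\frac12$. By Lemma \ref{fill} there is a filling sequence in $H\setminus K$; let $\tau$ correspond to it. The function $f=\rho_K+(1-1_K)\tau$ has spectrum in $\D$ and range dense in $\D$, so $f\in\Nat$. Proposition \ref{alg} now gives $\rho_K=1_Kf\in\Nat$, which is false.
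\end{proof}

\section{Final Remarks}
\begin{enumerate}
\item On a non-discrete group no non-zero discrete measure lies in $M_0(G)$. So Theorem \ref{main} gives $\Rea\cap M_d(G)=\mathbb{C}\delta_0$ for every non-discrete $G$. For the circle this is the last theorem of \cite{ow1}.
\item The number of summands in Theorem \ref{two} is the least possible for every non-discrete $G$, because of the Wiener-Pitt phenomenon.
\item Theorem \ref{disc} applies to all non-trivial torsion-free groups. It applies to infinite locally finite groups, since each of them has an infinite abelian subgroup \cite{hk}. It also applies to infinite linear groups, whose torsion subgroups are locally finite by Schur's theorem.
\item The only locally compact groups for which $\Rea$ is not determined above are the discrete Wiener-Pitt groups which fail the hypothesis of Theorem \ref{disc}. Each of them contains an infinite group all of whose abelian subgroups are finite. We do not know whether $\Rea=\Zaf\oplus\mathbb{C}1$ for them, nor whether every infinite discrete group is a Wiener-Pitt group.
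\end{enumerate}

\end{document}
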